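# The adjunction inequality for membranes with arbitrary boundary

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

**1.1. The subject.** Finashin [F] defined relative Seiberg–Witten (SW) and Ozsváth–Szabó (OS) invariants of a surface $\Sigma$ in a 4-manifold $X$. The last item of his main theorem [F, Theorem 1.4.1(7)] turns them into a genus bound,
$$-\chi(F)\ \ge\ F^2+|\mathfrak r[F]|. \tag{$*$}$$
It holds for every basic relative structure $\mathfrak r$ and every membrane $F$ on $\Sigma$ for which $\Sigma\smallsetminus\partial F$ is connected. This hypothesis excludes separating curves, parallel curves, and every boundary whose class in $H_1(\Sigma)$ is zero or divisible.

We prove an adjunction inequality for all membranes. Without the hypothesis, $(*)$ can fail by an arbitrarily large amount, even for connected $\partial F$. We find a correction term, computed from the framed curve $\partial F$, and show that it is optimal in the sense of 1.4. The failure is bounded in terms of the curve alone unless $H_1(\Sigma;\mathbb Q)$ injects into $H_1(X;\mathbb Q)$. If $b_1(X)=0$, then $(*)$ holds unchanged for every membrane whose boundary is a single essential curve.

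The relative invariants were studied further in connection with rim surgery [FS], [M]. The genus bounds closest to ours are those of Mrowka and Rollin [MR] for surfaces with Legendrian boundary, and of Hedden and Raoux [HR1], [HR2] for surfaces bounded by rationally null-homologous links. They are expressed through Thurston–Bennequin numbers or $\tau$-invariants of the boundary. A membrane determines a link in the normal circle bundle of $\Sigma$ which has no given Legendrian position and need not be null-homologous.

Throughout, $X$ is smooth, closed, connected and oriented. As in [F], $\Sigma$ is a connected oriented surface of genus $g>1$, with $\Sigma^2\ge0$ and $[\Sigma]\ne0$ in $H_2(X;\mathbb Q)$.

**1.2. Membranes and their boundary data.** Let $\tau$ and $\nu$ be the tangent and normal bundles of $\Sigma$, viewed as complex line bundles. A *relative* $\mathrm{Spin}^{\mathbb C}$ *structure* is a $\mathrm{Spin}^{\mathbb C}$ structure on $X$ identified along $\Sigma$ with the one defined by $\tau\oplus\nu$. It is *basic* if the relative invariant $S_{X,\Sigma}$ does not vanish on it. Here $S$ is either the SW invariant or the OS invariant modulo 2; see 3.1.

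A *membrane* is a compact oriented surface $F\subset X$ without closed components, possibly disconnected, which meets $\Sigma$ exactly along $L=\partial F$ and is nowhere tangent to it. The inward vector of $F$ projects to a nowhere zero section $v$ of $\nu|_L$, the *framing* of $L$.

The number $F^2$ is the normal Euler number of $F$ relative to $iv$. This normal field is homotopic to the one tangent to $\Sigma$ used in [F]. The number $\mathfrak r[F]$ is the Chern number of the determinant bundle of $\mathfrak r$ over $F$, relative to the section $\dot L\otimes v$ of $\tau\otimes\nu$.

Cutting $\Sigma$ along $L$ gives compact connected surfaces, the *regions*. For a region $P$, let $e(P)$ be the Euler number of $\nu|_P$ relative to $v$, so that $\sum_P e(P)=\Sigma^2$. For a component $\ell$ of $L$, let $\ell^+$ be the region on its right and $\ell^-$ the region on its left. These may coincide.

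A closed curve on $\Sigma$ is *active* if it has non-zero intersection number with some class in the kernel of
$$j\colon H_1(\Sigma;\mathbb Q)\to H_1(X;\mathbb Q).$$
A region is *active* if it contains an active curve. The other curves and regions are *passive*. If $j=0$, the passive regions are the planar ones all of whose boundary curves separate $\Sigma$.

A *weight* is a function $u$ from the set of regions to $\mathbb Z_{\ge0}$ which vanishes on the active regions and satisfies $u(\ell^+)-u(\ell^-)\in\{0,1\}$ for every $\ell$. Put
$$\delta(F)=\max_u\ \sum_P u(P)\bigl(\chi(P)-e(P)\bigr).$$
There are finitely many weights up to additive constants, and $\sum_P(\chi(P)-e(P))=2-2g-\Sigma^2<0$. So the maximum exists, and it is non-negative.

**1.3. The inequality.**

**1.3.1. Theorem.** *Let $\mathfrak r$ be a basic structure of $(X,\Sigma)$ and $F$ any membrane.*

1. *We have*
$$-\chi(F)+2\delta(F)\ \ge\ F^2-\mathfrak r[F],\qquad -\chi(F)+2\delta(-F)\ \ge\ F^2+\mathfrak r[F].$$
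2. *If $j$ is not injective, and $k$ is the number of passive regions, then*
$$-\chi(F)+2k\ \ge\ F^2+|\mathfrak r[F]|.$$

**1.3.2. Corollary.** *The inequality $(*)$ holds in each of the following cases.*

1. *No non-empty union of components of $\partial F$ is null-homologous in $\Sigma$.*
2. *Every passive region has $e(P)\ge\chi(P)$.*
3. *The map $j$ vanishes, and no passive region lies on the right of all its boundary curves or on the left of all of them.*

*In particular, if $b_1(X)=0$, then $(*)$ holds when $\partial F$ is a single essential curve, and when each component of $\partial F$ is non-separating.*

*Remarks.* (1) The first case contains [F, Theorem 1.4.1(7)]. Our proof uses that result for a single non-separating curve.

(2) The condition $e(P)\ge\chi(P)$ is a relative form of the one-sided Milnor–Wood inequality for contact structures transverse to a circle fibration [Gi].

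**1.4. Sharpness.** Fix a line bundle $\nu$ of non-negative degree over $\Sigma$, an oriented embedded closed 1-manifold $L\subset\Sigma$, and a framing $v$. Let $\delta_0(L,v)$ be the maximum of 1.2 with all regions counted as passive. Thus $\delta(F)\le\delta_0(L,v)$ for every membrane with framed boundary $(L,v)$.

**1.4.1. Theorem.**

1. *Let $\Sigma$ be the zero section of the ruled surface $\mathbb P(\nu\oplus\mathbb C)$, with its canonical relative structure $\mathfrak r$, which is basic. For every $(L,v)$ there is a membrane $F$, bounded by a possibly empty union of components of $L$ with the framing $v$, such that*
$$-\chi(F)+2\delta_0(L,v)=F^2-\mathfrak r[F].$$
2. *If $L$ is non-empty and null-homologous, then $\chi(F)+F^2-\mathfrak r[F]$ is unbounded above on the membranes in $\Sigma\times S^2$ with $\partial F=L$.*
3. *For all $g>1$ and $k\ge1$, equality in Theorem 1.3.1(2) occurs in a manifold with $b_1(X)=0$.*

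Thus $\delta_0$ is the least correction that is valid for all $X$, depends only on $\nu$ and the framed boundary, and does not grow when boundary components are deleted.

A class $[\partial F]\ne0$ lies in the kernel of $j$. So the second parts of the two theorems give the following.

**1.4.2. Corollary.** *Let $L\ne\varnothing$. The numbers $\chi(F)+F^2+|\mathfrak r[F]|$, taken over all $X$, all basic $\mathfrak r$ and all membranes with boundary $L$, are bounded above if and only if $[L]\ne0$ in $H_1(\Sigma)$.* ∎

**1.5. Application: membranes of minimal genus.** The next statement extends the minimality result of [F, 1.5] to dividing boundaries. For surfaces in symplectic fillings, compare [GK], [HR2].

**1.5.1. Corollary.** *Let $X$ be symplectic, and suppose that one of the following holds.*

1. *$\Sigma$ is Lagrangian, $F$ is a symplectic membrane, and no component of $\partial F$ bounds a disc in $\Sigma$.*
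2. *$\Sigma$ is symplectic, and $F$ is a Lagrangian membrane satisfying a hypothesis of Corollary 1.3.2.*

*Then $\chi(F')\le\chi(F)$ for every membrane $F'$ which coincides with $F$ near $\Sigma$ and for which the cycle $F'-F$ is null-homologous in $X\smallsetminus\Sigma$.*

*Proof.* A Lagrangian $\Sigma$ has square $2g-2>0$ and becomes symplectic after a small perturbation of the form. So in both cases the canonical relative structure $\mathfrak r$ is basic, by P2 in 3.1.

As in [F, 1.5], we have $\chi(F)+F^2=\mathfrak r[F]$. For symplectic $F$, this comes from the complex splitting of $TX|_F$ into tangent and normal bundles. For Lagrangian $F$, both sides vanish.

In the first case $\nu\cong T^*\Sigma$, and $v$ is a covector which does not vanish on $\dot L$. Hence $e(P)=-\chi(P)$. No region is a disc, so Corollary 1.3.2(2) applies.

Thus $(*)$ holds for $F'$ in both cases. Since $(F')^2=F^2$ and $\mathfrak r[F']=\mathfrak r[F]$, the claim follows. ∎

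We take homology in the complement because the class in $H_2(X,\Sigma)$ and the framing do not determine $F^2$. Adding the rim torus over a curve $c$ preserves both and changes $F^2$ by $\pm2\,c\cdot L$.

**1.6. What remains open.** Suppose that $b_1(X)=0$. The examples for Theorem 1.4.1(3) have boundary curves which bound discs in $\Sigma$. We have not decided whether $(*)$ holds whenever all the boundary curves are essential. The simplest case not covered by Corollary 1.3.2 is that of two oppositely oriented separating curves which bound an annulus with $e<0$. There Theorem 1.3.1(2) gives $(*)$ up to an error of 2.

**1.7. The structure of the paper.** In §2 we compute the effect of some operations on membranes. In §3 we recall the properties of the invariants and give two constructions. The first produces surfaces with which a membrane can be closed up. The second raises the Euler number of an active region. Theorem 1.3.1 and Corollary 1.3.2 are proved in §4, and Theorem 1.4.1 in §5.

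## §2. Operations on membranes

**2.1. The excess.** Fix a relative structure $\mathfrak r$. The *excess* of a membrane is
$$\operatorname{ex}(F)=\chi(F)+F^2-\mathfrak r[F].$$
For a closed oriented surface $G$ we use the same formula, with $\mathfrak r[G]=c_1(\mathfrak r)[G]$. The excess is additive under disjoint union.

Let $X^\circ$ be the exterior of $\Sigma$, and $M=\partial X^\circ$ the unit circle bundle of $\nu$. We may assume that $F$ is radial near $\Sigma$, so that it meets $M$ in the graph of $v$. The field $iv$ then points along the circle fibers. The determinant bundle over $M$ is the pull-back of $\tau$, and its section along the graph is $\dot L$. Conversely, a surface in $X^\circ$ bounded by such a graph extends radially to a membrane.

Relative structures form an affine space over $H^2(X,\Sigma)\cong H_2(X^\circ)$, and
$$(\mathfrak r+\theta)[F]=\mathfrak r[F]+2\,\theta\cdot F .$$
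The *rim torus* $T_c\subset M$ is the preimage of a curve $c\subset\Sigma$; we use the same notation for homology classes. We have $T_c\cdot F=\pm c\cdot L$.

The class $T_c$ is the image of the Poincaré dual of $c$ under $H^1(\Sigma)\to H^2(X,\Sigma)$. Hence two relative structures have the same underlying absolute structure exactly when they differ by some $T_c$. Also, $T_c$ has infinite order in $H_2(X^\circ)$ exactly when $c$ is active.

**2.2. Capping.** Let $Q\subset\Sigma$ be a subsurface with $\partial Q=-\partial F$. Rounding the corner of $F\cup Q$ gives a closed surface $G$, and
$$G^2=F^2+e(Q),\qquad \mathfrak r[G]=\mathfrak r[F]+\chi(Q)+e(Q). \tag{1}$$
Indeed, $iv$ is normal to both pieces, and the relative Chern number of $\tau\otimes\nu$ over $Q$ is $\chi(Q)+e(Q)$.

**2.3. Bands.** Take an embedded arc in a region which approaches $L$ from the right at both ends, or from the left at both ends. Thicken it to a band $B$, and extend $v$ over $B$ without zeros. Attach the graph of this extension to $F\cap X^\circ$ and push it inside. This gives a membrane $F'$, obtained by a *right* or *left band move*.

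Its boundary is the result of surgery on $L$ along $B$. The band carries Euler number $0$ and is joined to the regions across $L$.

**2.3.1. Lemma.** *A band move preserves $F^2$. A right move preserves the excess, and a left move lowers it by $2$.*

*Proof.* We have $\chi(F')=\chi(F)-1$. The fiber direction is transverse to the graph, so $(F')^2=F^2$. The Euler number of $\tau$ over the union of $B$ and a collar of $L$, relative to the boundary tangents, is $-1$. As a part of $F'$, a right band has the orientation of $\Sigma$ and a left band has the opposite one. So $\mathfrak r[F']-\mathfrak r[F]$ is $-1$ or $+1$, respectively. ∎

**2.4. Absorbing a closed surface.** Suppose that a closed connected oriented surface $G$ meets $\Sigma$ at one point $p$, transversally and with sign $\epsilon$. Choose complex coordinates $(z,w)$ at $p$ with $\Sigma=\{w=0\}$. After an isotopy, $G$ is locally the graph $w=\bar z$, oriented by $z$ if $\epsilon=-1$ and oppositely if $\epsilon=1$.

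Flatten this graph onto a small disc $D\subset\Sigma$ and remove the interior of $D$. What remains is a membrane $F_G$ with $e(D)=-1$. The disc lies on the left of $\partial F_G$ if $\epsilon=1$, and on the right if $\epsilon=-1$. By (1), applied to $F_G$ or $-F_G$,
$$F_G^2=G^2+1,\qquad \operatorname{ex}(F_G)=\operatorname{ex}(G). \tag{2}$$

**2.4.1. Lemma.** *Let $F$ be a membrane disjoint from $G$, and $\ell$ a component of $\partial F$. Suppose that $p\in\ell^+$ if $\epsilon=1$, and $p\in\ell^-$ if $\epsilon=-1$. Then there is a membrane $F'\cong F\#G$, with boundary isotopic to $\partial F$, such that:*

1. *$e(\ell^+)$ changes by $\epsilon$ and $e(\ell^-)$ by $-\epsilon$, and the other Euler numbers do not change;*
2. *$(F')^2=F^2+G^2+1$;*
3. *$\operatorname{ex}(F')=\operatorname{ex}(F)+\operatorname{ex}(G)+\epsilon-1$.*

*Proof.* Apply a band move to $F\sqcup F_G$, joining $\partial D$ to $\ell$. It is a right move if $\epsilon=1$ and a left move if $\epsilon=-1$. It transfers $D$, which has Euler number $-1$, to the other side of $\ell$. Now use (2) and Lemma 2.3.1. ∎

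**2.5. Blowing up and down.** Near $\Sigma$, a relative structure comes from an almost complex structure. So it lifts to the blow-up of $X$ at a point of $\Sigma$. The lift $\hat{\mathfrak r}$ satisfies $\hat{\mathfrak r}[E]=1$, where the exceptional sphere $E$ is oriented to meet $\Sigma$ positively. If the point lies in a region $P$, then $e(P)$ drops by 1, while $F^2$ and $\mathfrak r[F]$ do not change.

Conversely, every relative structure on the blow-up which takes the value 1 on $E$ is such a lift. This is because relative structures on a neighborhood of $\Sigma\cup E$ are classified by their value on $E$.

**2.6. Gluing.** Let $\Sigma$ have square zero in $X$ and in $V$, with normal bundles $\nu$ and $\nu'$. Let $F\subset X$ and $F'\subset V$ be membranes with $\partial F'=-\partial F$, whose Euler numbers are opposite on every region.

Then $v\otimes v'$ extends to a trivialization of $\nu\otimes\nu'$. This trivialization determines a fiber sum $X\#_\Sigma V=X^\circ\cup V^\circ$ in which the membranes form a closed oriented surface $\hat F$. Relative structures $\mathfrak r$ and $\mathfrak q$ glue to an absolute structure $\mathfrak r\#\mathfrak q$. The boundary fields of 2.1 match, so
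$$\hat F^2=F^2+(F')^2,\qquad \operatorname{ex}(\hat F)=\operatorname{ex}(F)+\operatorname{ex}(F'). \tag{3}$$

## §3. The invariants and two auxiliary constructions

**3.1. The properties that we use.** Let $W\to S^2$ be a relatively minimal Lefschetz fibration with fiber $\Sigma$ and $H_1(W)=0$. Let $\mathfrak r_W$ be its canonical relative structure. For $\Sigma^2=0$ one defines
$$S_{X,\Sigma}(\mathfrak r)=S_{X\#_\Sigma W}(\mathfrak r\#\mathfrak r_W).$$
This is independent of $W$ and of the gluing [F, Theorem 1.4.1]. For $\Sigma^2>0$ one first blows up points of $\Sigma$. Their position does not matter, since an isotopy of the pair moves them freely.

We need the following facts. Absolute invariants are applied only to manifolds with $b_2^+>1$.

**P1.** *Adjunction* [F, 3.1, A5]. If $\mathfrak s$ is basic and $G$ is a closed connected surface of positive genus and positive square, then $-\chi(G)\ge G^2+|c_1(\mathfrak s)[G]|$.

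**P2.** *Non-vanishing* [T], [OS]. The canonical structure of a closed symplectic manifold has invariant $\pm1$. Canonical relative structures glue to the canonical structure of a symplectic sum [F, Proposition 2.12.1]. So the canonical relative structure of a symplectic pair is basic.

**P3.** *Splitting* [F, Theorem 1.4.1(5)]. If $\Sigma^2=0$ and $c_1(\mathfrak s)[\Sigma]=2-2g$, then $S_X(\mathfrak s)$ is the sum of $S_{X,\Sigma}(\mathfrak r)$ over the relative structures $\mathfrak r$ lying over $\mathfrak s$.

**P4.** *Product formula* [F, Corollary 1.4.2]. If $\Sigma$ has square zero in $X$ and $V$, then
$$S_{X\#_\Sigma V}(\mathfrak r\#\mathfrak q)=\sum S_{X,\Sigma}(\mathfrak r-\theta)\,S_{V,\Sigma}(\mathfrak q+\theta).$$
The sum is over the distinct pairs $(\mathfrak r-\theta,\mathfrak q+\theta)$ with $\theta\in H_2(M)$. Each such class has the form $\theta=n\sigma+T_b$, where $\sigma$ is a push-off of $\Sigma$ and $b\in H_1(\Sigma)$.

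**P5.** *One non-separating curve* [F, Theorem 1.4.1(7)]. The inequality $(*)$ holds if $\partial F$ is a single non-separating curve. If in addition $F^2=-\chi(F)$, it follows that $\mathfrak r[F]=0$ for every basic $\mathfrak r$.

Both the numerical and the refined invariants of [F] are allowed. Whenever we use P4, the second factors have degree zero, so they are scalars in $\mathbb Z$ or $\mathbb Z/2$.

**3.2. A pair that closes up membranes.** We attach Weinstein handles along Legendrian knots summed with trefoils, as in the proofs of slice-Bennequin inequalities in [AM], [LM], [MR].

**3.2.1. Proposition.** *Fix $L\subset\Sigma$, a finite set $\Pi\subset\Sigma\smallsetminus L$, an integer $h\ge2$, and integers $m(P)\ge0$ with $\sum_P m(P)=2g-2$. There are a pair $(V,\Sigma)$ with $\Sigma^2=0$, a relative structure $\mathfrak q$, and pairwise disjoint connected surfaces of genus $h$ in $V$ as follows.*

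1. *Each component $\ell$ of $L$ bounds a membrane $F_\ell$ with $F_\ell^2=2h-1$ and $\mathfrak q[F_\ell]=0$. The union of these membranes has Euler numbers $-\chi(P)-m(P)$.*
2. *For each $p\in\Pi$ there is a closed surface $G_p$, meeting $\Sigma$ transversally and only at $p$, with $G_p^2=2h-2$ and $\mathfrak q[G_p]=0$.*
3. *For every pair $(X,\Sigma)$ with $\Sigma^2=0$ and every gluing, $b_2^+(X\#_\Sigma V)>1$. If $\mathfrak r$ is basic, then so is $\mathfrak r\#\mathfrak q$.*

*In particular, $F_\ell$ and $G_p$ have excess zero with either orientation.*

*Proof. Construction.* Enlarge $\Pi$ to have at least three points. Choose simple closed curves $a_1,\dots,a_{2g}$ which form a basis of $H_1(\Sigma)$, avoid $\Pi$, and are transverse to $L$ and to each other.

In the unit cotangent disc bundle of $\Sigma$, take the fiber over each $p\in\Pi$. Take also one half of the conormal bundle of each $\ell$ and each $a_i$. These are Lagrangian discs and annuli, disjoint away from $\Sigma$, and they meet the boundary in a Legendrian link.

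The normal bundle of a Lagrangian surface is its tangent bundle with reversed orientation. So the discs have normal Euler number $-1$ and the annuli have normal Euler number $0$. Here we use the contact framing on the link and the framing tangent to $\Sigma$ on the zero section. For the same reason $\Sigma^2=2g-2$, and the conormal framing of $L$ has Euler numbers $-\chi(P)$.

Take the connected sum of each component of the link with $h$ local Legendrian right-handed trefoils having $tb=1$, and add their Seifert surfaces. This raises the genus by $h$ and the normal Euler number by $2h$. Attach a Weinstein 2-handle along each component [W], with framing one less than the contact framing. With the cores added, we obtain membranes $F_\ell$, $F_{a_i}$ of square $2h-1$ and closed surfaces $G_p$ of square $2h-2$.

The resulting Weinstein domain embeds in a closed symplectic manifold $V_0$ [EH]. The surfaces $G_p$ show that $b_2^+(V_0)\ge3$. By P1 and P2, the class $c_1(V_0)$ vanishes on every closed connected surface with $G^2=-\chi(G)>0$. This applies to $\Sigma$ and to each $G_p$. By (1) it also applies to $F_\ell\cup Q$, whenever $\ell$ bounds a subsurface $Q\subset\Sigma$.

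Let $V$ be the blow-up of $V_0$ at $m(P)$ new points of each region $P$, and keep the name $\Sigma$ for the proper transform. Then $\Sigma^2=0$, and the Euler numbers are as stated. Extend the canonical structure of $V_0$ to a structure $\mathfrak s$ with value 1 on the exceptional spheres, oriented as in 2.5. Up to a diffeomorphism, $\mathfrak s$ is the canonical structure of a symplectic blow-up. So $S_V(\mathfrak s)=\pm1$, and $c_1(\mathfrak s)[\Sigma]=2-2g$.

*The structure $\mathfrak q$.* By P5, every basic relative structure of $(V,\Sigma)$ vanishes on all the $F_{a_i}$. If two of them differ by $T_b$, then $b\cdot a_i=0$ for all $i$, so $b=0$. Thus at most one basic relative structure lies over each absolute structure. By P3, it has the same invariant as that absolute structure.

Let $\mathfrak q$ be the basic relative structure over $\mathfrak s$. Then $S_{V,\Sigma}(\mathfrak q)=\pm1$ and $\mathfrak q[G_p]=0$.

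If $\ell$ is non-separating, then $\mathfrak q[F_\ell]=0$ by P5. Otherwise let $\partial F_\ell=-\partial Q$, and suppose that $Q$ contains $m$ of the blown-up points. In $V$ we have $c_1(\mathfrak s)[F_\ell\cup Q]=-m$ and $\chi(Q)+e(Q)=-m$. So (1) again gives $\mathfrak q[F_\ell]=0$.

*Gluing.* We have $b_2^+(V^\circ)\ge b_2^+(V)-1\ge2$, which gives the claim about $b_2^+$. Suppose that $\mathfrak q+n\sigma+T_b$ is basic. Its absolute structure is then basic, so it vanishes on $G_p$ by P1. This forces $n=0$, and then $b=0$ as above. Hence P4 reduces to
$$S_{X\#_\Sigma V}(\mathfrak r\#\mathfrak q)=\pm S_{X,\Sigma}(\mathfrak r).\qquad∎$$

**3.3. Raising the Euler number of an active region.** The next construction uses Gompf's sum with the rational elliptic surface $E(1)$ [G]. Followed by a blow-down, it is akin to the circle sum of Li and Li [LL].

Let $\Sigma^2=0$, and let $c\subset\Sigma$ be a non-separating simple closed curve. Write $M=\Sigma\times\mu$, where $\mu$ is the meridian. Consider the torus $T=c\times\mu\times\{\frac12\}$ in $M\times[0,1]$, with its product framing.

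Fiber $E(1)$ with twelve nodal fibers whose vanishing cycles are alternately $\alpha$ and $\beta$, a basis for the homology of a regular fiber [GS]. Let $N$ be the fiber sum of $M\times[0,1]$ and $E(1)$ along $T$ and a regular fiber, with $\alpha=\mu$ and $\beta=c$. Inserting $N$ between $X^\circ$ and the neighborhood of $\Sigma$ gives a pair $(X_c,\Sigma)$.

A membrane whose boundary avoids $c$ persists in $X_c$. The complement of a fiber in $E(1)$ is simply connected, so $H_1(X_c)=H_1(X)/\langle c\rangle$. Therefore active curves remain active.

**3.3.1. Lemma.** *There is a sphere $E\subset X_c$ of square $-1$ which meets $\Sigma$ once, positively, at a point near $c$. It can be taken disjoint from a given membrane in $X$ whose boundary avoids $c$. Every basic structure of $(X_c,\Sigma)$ takes the value $1$ on $E$.*

*Proof.* Take two parallel copies of $T$ on the side of its neighborhood facing $\Sigma$. Take disjoint vanishing discs in $E(1)$, bounded by $\alpha$ on the first copy and by $\beta$ on the second. Each has square $-1$ relative to the framing given by the torus.

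The first disc and a normal disc of $\Sigma$ form the sphere $E$. The second disc and a radial annulus form a disc membrane $\Delta$, disjoint from $E$. It has $\Delta^2=-1$, and its boundary is parallel to $c$.

Let $\mathfrak r$ be basic. By P5, $\operatorname{ex}(\Delta)=0$. There is only one region for $\Delta$, so Lemma 2.4.1 applies to both $E$ and $-E$. The resulting membranes have excesses
$$\operatorname{ex}(E)=1-\mathfrak r[E]\qquad\text{and}\qquad \operatorname{ex}(-E)-2=\mathfrak r[E]-1 .$$
Both are non-positive by P5. ∎

**3.3.2. Lemma.** *Let $c$ be active, $\mathfrak r$ basic, and $F$ a possibly empty membrane whose boundary avoids $c$. Then $(X_c,\Sigma)$ has a basic structure $\mathfrak r'$ with $\mathfrak r'[F]=\mathfrak r[F]$.*

*Proof.* Choose simple closed curves $b_1,\dots,b_{2g-1}$, disjoint from $c$, which form a basis of $c^\perp\subset H_1(\Sigma)$. Choose the fibration $W$ of 3.1 so that they are all vanishing cycles. A suitably glued fiber sum of copies of the hyperelliptic fibration will do. The vanishing discs $\Delta_i$ are membranes of square $-1$, and they persist in $W_c$.

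Give $W\#_\Sigma W$ its symplectic form and a compatible almost complex structure, both products on the neck $M\times[0,1]$. The torus $T$ is Lagrangian. It is rationally essential, because a lift to $M$ of a curve dual to $c$ bounds rationally on both sides.

By [G, Lemma 1.6], a small perturbation makes $T$ symplectic. So $W^\circ\cup N\cup W^\circ$ is a symplectic sum. It has a tame almost complex structure $J$ equal to the old one outside the copy of $E(1)$ and a small neighborhood of $T$.

Use $J|_N$ to extend relative structures across $N$, and denote the extension by a subscript $c$. Put $\mathfrak w=(\mathfrak r_W)_c$. By P2, $S_{W_c,\Sigma}(\mathfrak w)=\pm1$. Moreover,
$$X_c\#_\Sigma W=X^\circ\cup N\cup W^\circ=X\#_\Sigma W_c,\qquad \mathfrak r_c\#\mathfrak r_W=\mathfrak r\#\mathfrak w .$$

Suppose that $\mathfrak w+n\sigma+T_b$ is basic. Lemma 3.3.1, applied to $W_c$, gives $n=0$. Then P5, applied to the $\Delta_i$, gives $b\cdot b_i=0$ for all $i$. So $b$ is a multiple of $c$.

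Since $c$ is active, $T_c$ has infinite order in $H_2(X^\circ)$. Thus P4 becomes an identity of Laurent polynomials:
$$\sum_i S_{X_c,\Sigma}\bigl((\mathfrak r+iT_c)_c\bigr)t^i=\Bigl(\sum_i S_{X,\Sigma}(\mathfrak r+iT_c)\,t^i\Bigr)\Bigl(\sum_i S_{W_c,\Sigma}(\mathfrak w+iT_c)\,t^i\Bigr).$$
Both factors are non-zero, so some $\mathfrak r'=(\mathfrak r+iT_c)_c$ is basic. Finally, $T_c\cdot F=0$, and $J$ is the product structure along $F\cap N$. So $\mathfrak r'[F]=\mathfrak r[F]$. ∎

**3.3.3. Proposition.** *Let $\Sigma^2=0$, let $\mathfrak r$ be basic, and let $P\ne P'$ be regions of a membrane $F$, with $P$ active. There is another pair of square zero, with a basic structure and a membrane having the same boundary and the same excess, in which $e(P)$ is larger by $1$ and $e(P')$ is smaller by $1$. The other Euler numbers are unchanged, and active curves remain active.*

*Proof.* The group $H_1(P)$ is generated by simple closed curves, so $P$ contains an active simple closed curve $c$. Pass to $X_c$ and the structure $\mathfrak r'$ of Lemma 3.3.2.

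By Lemma 3.3.1 and 2.5, we can blow down $E$ together with $\mathfrak r'$. This raises $e(P)$ by 1. Then blow up a point of $P'$. The structure stays basic at both steps, by the definition of the invariant for positive square. ∎

## §4. Proof of Theorem 1.3.1

**4.1. The dual description of $\delta$.**

**4.1.1. Lemma.** *There are integers $x_\ell$, indexed by the components of $L$, such that $\sum_\ell\max(0,-x_\ell)=\delta(F)$ and the number*
$$m(P)=e(P)-\chi(P)+\sum_{\ell^-=P}x_\ell-\sum_{\ell^+=P}x_\ell \tag{4}$$
*is non-negative for every passive region $P$.*

*Proof.* Write $x_\ell=y_\ell-z_\ell$ with $y_\ell,z_\ell\ge0$. Consider the linear program of minimizing $\sum z_\ell$, subject to $m(P)\ge0$ for passive $P$.

Its dual has a variable $u(P)\ge0$ for each passive region; put $u=0$ on the active ones. The dual maximizes $\sum u(P)(\chi(P)-e(P))$ subject to $0\le u(\ell^+)-u(\ell^-)\le1$. It is feasible and bounded, as in 1.2, so the two programs have the same finite value.

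The constraint matrix consists of rows of the incidence matrix of a directed graph, so it is totally unimodular. Both optima are therefore attained at integer points [S, Chapter 19]. The common value is $\delta(F)$, and at a minimum $z_\ell=\max(0,-x_\ell)$. ∎

**4.2. Proof of part (1).** It suffices to show that $\operatorname{ex}(F)\le2\delta(F)$, since the second inequality is this one for $-F$. Put $d=\delta(F)$, and fix the integers $x_\ell$ of Lemma 4.1.1.

*Step 1: we may assume that $\Sigma^2=0$ and $m(P)\ge0$ for every $P$.* By (4),
$$\sum_P m(P)=\Sigma^2+2g-2>0 .$$
So there is always a region $P'$ with $m(P')>0$. While $\Sigma^2>0$, blow up a point of such a region.

Once $\Sigma^2=0$, suppose that some region $P$ has $m(P)<0$. It is active, so Proposition 3.3.3 transfers one unit to it from a region with $m(P')>0$. After finitely many transfers all the $m(P)$ are non-negative. These operations do not change $L$, the $x_\ell$, or the excess.

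*Step 2: a matching membrane.* Apply Proposition 3.2.1 with these numbers $m(P)$ and with a large $h$. For each $\ell$, let $\Pi$ contain $|x_\ell|$ points assigned to $\ell$. Place them in $\ell^-$ if $x_\ell>0$, and in $\ell^+$ if $x_\ell<0$.

Orient $F_\ell$ so that $\partial F_\ell=-\ell$. The region on the right of its boundary is then $\ell^-$. Orient the surfaces $G_p$ assigned to $\ell$ so that they meet $\Sigma$ with the sign of $x_\ell$, and absorb them into $F_\ell$ by Lemma 2.4.1.

Let $F'$ be the union of the resulting membranes. After an isotopy of the pair, $\partial F'=-L$. The Euler number of $F'$ on a region $P$ is
$$-\chi(P)-m(P)+\sum_{\ell^-=P}x_\ell-\sum_{\ell^+=P}x_\ell=-e(P).$$
Only the negative absorptions change the excess, so
$$\operatorname{ex}(F')=-2\sum_\ell\max(0,-x_\ell)=-2d .$$
Each component of $F'$ has genus at least $h$ and square at least $2h-1$.

*Step 3: closing up.* By 2.6, $F$ and $F'$ form a closed surface $\hat F\subset X\#_\Sigma V$. The structure $\mathfrak r\#\mathfrak q$ is basic by Proposition 3.2.1(3).

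Since $F$ has no closed components, every component of $\hat F$ contains a component of $F'\cap V^\circ$. So for large $h$ every component has positive genus and positive square. By P1, each has non-positive excess. Now (3) gives
$$0\ \ge\ \operatorname{ex}(\hat F)=\operatorname{ex}(F)-2d .\qquad∎$$

**4.3. Proof of Corollary 1.3.2.** Each hypothesis is unchanged when $F$ is reversed. So it is enough to show that $\delta(F)=0$.

(1) For a weight $u$, the boundary of the union of the regions with $u\ge i$ is, with reversed orientation, a union of components of $L$. It must be empty for every $i$. So $u$ is constant, and its contribution is non-positive.

(2) Every term in the definition of $\delta$ is non-positive.

(3) Suppose that $u\ne0$ is a weight. The regions where $u$ is maximal are passive. If one of them is $\ell^-$ for some $\ell$, then $u$ is maximal on $\ell^+$ too, and we move to $\ell^+$.

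Every curve crossed in this way separates $\Sigma$ and is crossed from left to right. So no region is visited twice. The process ends at a passive region lying on the right of all its boundary curves, contrary to the hypothesis. Hence the only weight is $u=0$. ∎

**4.4. Proof of part (2).** We show that at most $k$ band moves turn $F$ into a membrane with $\delta=0$. Part (1) and Lemma 2.3.1 then give $\operatorname{ex}(F)\le2k$. The same argument applies to $-F$.

*Case 1: some region is active.* If $k>0$, some component $\ell$ has an active region $A$ on one side and a passive region on the other. The curve $\ell$ is then passive.

Choose an active simple closed curve $c\subset A$. Make a band move along an arc in $A$ which runs from $\ell$ towards $c$, follows $c$ once, and returns to $\ell$ parallel to itself. This replaces $\ell$ by two curves whose classes add up to $[\ell]$, one of them parallel to $c$. Both are active.

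Every region affected by the move is adjacent to one of these two curves, and so is active. Thus the number of passive regions drops by one. After $k$ moves all regions are active, and $\delta=0$.

*Case 2: all $k$ regions are passive.* Call a simple closed curve a *circuit* if it crosses each component of $L$ at most once and passes through each region at most once. Circuits realize the simple cycles of the dual graph of $L$. Together with the curves inside the regions, they generate $H_1(\Sigma)$. Since $j$ is not injective, some circuit $\gamma$ is active.

Let $\Phi$ be the number of points of $\gamma\cap L$ plus the number of regions missed by $\gamma$. Initially $\Phi=k$.

Suppose that two consecutive points of $\gamma\cap L$ have opposite signs. Make the band move along the arc of $\gamma$ between them. This removes both points. The arc joins different components of $L$, so its region stays connected, and that region is now missed by $\gamma$. The curve $\gamma$ is still a circuit, and $\Phi$ has dropped by one. Repeat this as long as possible.

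If $\gamma$ becomes disjoint from $L$, it lies in an active region, and at most $\Phi$ regions are passive. Case 1 then finishes the proof.

Otherwise $\gamma$ crosses $L$ always in the same direction. Suppose that it misses some region. Then some component $\ell$ separates a region $P$ met by $\gamma$ from a region $P'$ missed by it. One end of the arc $\gamma\cap P$ approaches $L$ from the right, and the other from the left. So a band in $P$, disjoint from $\gamma$, joins $\ell$ to the curve at one of these ends. The move leaves $P$ connected and merges $P'$ with a region met by $\gamma$. Again $\Phi$ drops by one.

After at most $k$ moves in all, $\gamma$ meets every region. Every weight is then monotone along the closed curve $\gamma$, hence constant. So $\delta=0$. ∎

## §5. The examples

**5.1. Graphs in a ruled surface.** Let $X=\mathbb P(\nu\oplus\mathbb C)$, with zero section $\Sigma$ and canonical relative structure $\mathfrak r$. This structure is basic by P2. The complement of $\Sigma$ is the total space of $\nu^{-1}$.

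Let $Q\subset\Sigma$ be a proper subsurface bounded by components of $L$. Let $\psi$ be a section of $\nu^{-1}|_Q$ equal to $v^{-1}$ on $\partial Q$. Let $\lambda$ be a positive function on the interior of $Q$, equal near $\partial Q$ to the reciprocal of the distance to $\partial Q$. The closure of the graph of $\lambda\psi$ is a membrane with framing $v$.

Its normal bundle is $\nu^{-1}|_Q$, so its square is $-e(Q)$. With the orientation of $Q$, the value of $\mathfrak r$ on it is $\chi(Q)-e(Q)$. Let $F_Q$ be this membrane with the opposite orientation. Then
$$\partial F_Q=-\partial Q,\qquad \operatorname{ex}(F_Q)=2\bigl(\chi(Q)-e(Q)\bigr). \tag{5}$$
Since $e(Q)$ is arbitrary, this already shows that $(*)$ fails for a single separating curve.

**5.1.1. Lemma.** *Let $u$ be a weight with $\min u=0$, and let $Q_i$ be the union of the regions with $u\ge i$, for $i\ge1$. Suppose that every component of every $Q_i$ has $e\le0$. Then there is a membrane $F$ with boundary $-\bigcup_i\partial Q_i\subset L$, framing $v$, and*
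$$\operatorname{ex}(F)=2\sum_P u(P)\bigl(\chi(P)-e(P)\bigr).$$

*Proof.* Since $u$ is a weight, $Q_{i+1}$ lies in the interior of $Q_i$, and $-\partial Q_i\subset L$ as oriented curves. The bundle $\nu^{-1}$ has non-negative relative Euler number on each component of $Q_i$. So we can choose the section $\psi_i$ over $Q_i$ with only positive non-degenerate zeros.

Choose $\lambda_i\ge\varepsilon_i$, equal to the constant $\varepsilon_i$ outside a thin collar of $\partial Q_i$, where $\varepsilon_1\ll\varepsilon_2\ll\cdots$. For $i<i'$, the zeros of $\lambda_{i'}\psi_{i'}-\lambda_i\psi_i$ are small perturbations of those of $\psi_{i'}$. Hence the membranes $F_{Q_i}$ meet transversally and positively.

Perturb them to have only double points, and resolve these. Each resolution lowers $\chi$ by 2 and raises the normal Euler number by 2. So the resulting membrane has excess $\sum_i\operatorname{ex}(F_{Q_i})$. Now apply (5). ∎

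**5.2. Proof of Theorem 1.4.1.**

(1) Among the weights realizing $\delta_0(L,v)$, choose $u$ with $\sum_P u(P)$ least. Then $\min u=0$, since otherwise $u-1$ would give a larger value.

Let $Q$ be a component of some $Q_i$. Lowering $u$ by one on $Q$ gives another weight. By the choice of $u$, it has a smaller value, so $\chi(Q)-e(Q)\ge1$. Hence $e(Q)\le\chi(Q)-1\le0$, and Lemma 5.1.1 applies.

(2) Since $L$ is null-homologous, there is a weight with $\min u=0$ and $u(\ell^+)-u(\ell^-)=1$ for every $\ell$. Fix a region $P_0$ with $u(P_0)=0$, and let $\nu$ be trivial.

Twisting $v$ along $\ell$ moves a unit of Euler number between $\ell^+$ and $\ell^-$. So for every $n>0$ there is a framing with $e(P)=-n$ for all $P\ne P_0$. Lemma 5.1.1 gives a membrane with boundary $L$ and excess $2\sum_P u(P)(\chi(P)+n)$. This tends to infinity with $n$.

(3) Start with a Lefschetz fibration $W$ as in 3.1. Apply the construction of 3.3 along $k$ disjoint parallel copies of a non-separating curve. The resulting manifold $X$ has $b_1=0$, and $(X,\Sigma)$ has a basic structure $\mathfrak r$ by Lemma 3.3.2.

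It contains disjoint spheres $E_1,\dots,E_k$, each with its disc $\Delta$. The proof of Lemma 3.3.1 gives $\mathfrak r[E_i]=1$, so $\operatorname{ex}(-E_i)=2$.

Let $F$ be the union of the membranes $F_{-E_i}$ of 2.4. Its regions are $k$ discs and one active region, and $\operatorname{ex}(F)=2k$ by (2). So equality holds in Theorem 1.3.1(2). ∎
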